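# A Short Proof That Thresholded Wirtinger Flow Solves Sparse Quadratic Systems with Full-Rank Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sparse signal $x\in\mathbb R^n$ is to be recovered from $\{y_i=x^\top A_ix,\ i=1,\dots,m\}$, where the $A_i$ are i.i.d. standard Gaussian matrices. Chen, Ng and Liu proved that thresholded Wirtinger flow (TWF) converges linearly to $\pm x$ from $m=O(k^2\log n)$ measurements. We give a short, self-contained proof of their theorem for the same algorithm and every admissible thresholding rule. First, at this sample size the measurements are nearly isometric on the whole linear space of symmetric matrices supported on the support block, and this one fact serves both stages of TWF. Second, the population gradient is exactly a positive definite matrix applied to the current error, so the contraction needs no expansion. The only probabilistic inputs are the Gaussian tail bound and the textbook bound for a Gaussian sample covariance.

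## I. Introduction

Quadratic systems with full-rank matrices model problems in distance geometry, sub-wavelength imaging and cryo-electron microscopy; see [1] and its references. When there are fewer equations than unknowns, recovery relies on a prior such as sparsity. The main theorem of [1] shows that under Gaussian measurements, a thresholded gradient method finds a sparse signal without knowing its sparsity level. This paper gives a simpler proof of that theorem.

### A. Problem Set-up

Let $n\ge2$, and fix a nonzero $x\in\mathbb R^n$ with at most $k$ nonzero entries. We observe
$$y_i=x^\top A_ix,\qquad i=1,\dots,m,$$
where the entries $a^{(i)}_{jl}$ of $A_1,\dots,A_m\in\mathbb R^{n\times n}$ are independent $\mathcal N(0,1)$ variables. The data do not change when $x$ is replaced by $-x$, so the error is measured by
$$\operatorname{dist}(z,x)=\min\{\|z-x\|_2,\|z+x\|_2\}.$$

The result in question is [1, Thm. 1]. It takes $\|x\|_2=1$, suitable tuning parameters $\alpha\asymp1$ and $\beta\asymp\log n$, a step size $\mu$ below an absolute constant, and $m\ge C_0k^2\log n$. It asserts that, with probability at least $1-C_1Tn^{-8}-C_2e^{-\Omega(m)}$, the TWF iterates satisfy
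$$\operatorname{dist}(\hat x_t,x)\le(1-\mu/16)^t,\qquad t=0,\dots,T.\tag{1}$$
The results of [1] on generative priors concern a different algorithm and are not treated here.

### B. Prior Art

**1) The rank-1 model.** Wirtinger flow was introduced for phase retrieval in [2]. Cai, Li and Ma [3] added thresholding, with an initialization modelled on the diagonal thresholding of Johnstone and Lu [4]. They also introduced the device of following an iteration restricted to the true support and showing, by independence, that the actual iteration agrees with it. This device is used in [1], and our last step uses it too.

**2) The full-rank model.** Wirtinger flow for full-rank matrices without sparsity was analysed in [5]. The closest work to ours is [1], whose proof of (1) goes through twelve lemmas and a proposition. We know of no other proof of that theorem. Wen, Hu and Huang [6] study the same model with a Gauss–Newton method, and Chen and Maleki [7] give a general analysis of iterative hard thresholding for nonlinear observations. Both of these algorithms take a sparsity level as input, and the guarantees do not cover TWF.

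**3) Matrix sensing and sparse PCA.** Comparing an empirical gradient with its population version through a restricted isometry [8] is a standard idea in low-rank matrix sensing; see [9], [10]. Bounding an eigenvector's error by comparing Rayleigh quotients is standard in sparse PCA; see [11]. We borrow both ideas.

### C. Our Contribution

We prove (1) in full, through three simplifications.

**1) One isometry for both stages.** The symmetric matrices supported on $\operatorname{supp}(x)\times\operatorname{supp}(x)$ form a linear space of dimension at most $k^2$. The theorem already assumes $m\gtrsim k^2$, so the rank of these matrices can be ignored. A single sample covariance on this space then controls the norm estimate, the spectral matrix, the gradient on the support and the threshold. This replaces the separate concentration lemmas of [1] for the norm estimate and for pairs and quadruples of vectors. The Davis–Kahan theorem is not needed.

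**2) An exact formula for the descent step.** The identity
$$(zz^\top-xx^\top)z=\big(\langle x,z\rangle I+zz^\top\big)(z-x)\tag{2}$$
reduces the contraction to reading off two eigenvalues. It replaces the term-by-term estimates of $\langle z-x,\nabla f(z)\rangle$, $\|\nabla f(z)\|_2^2$ and the threshold in [1].

**3) No auxiliary initialization.** We condition on every matrix entry except those linking the support to its complement. With high probability this fixes the actual starting point, so no support-aware initialization has to be introduced and matched with it.

Section II collects notation and the two probabilistic facts. Section III recalls the algorithm and gives the proof, and Section IV concludes.

## II. Notations and Preliminaries

### A. Notations

We write $[n]=\{1,\dots,n\}$ and $\widetilde A_i=\frac12(A_i+A_i^\top)$. For $J\subset[n]$, the vector $z_J$ and the matrix $[B]_{J,J}$ are obtained by zeroing the entries outside $J$ and $J\times J$, respectively. Matrices carry the inner product $\langle B,B'\rangle=\operatorname{Tr}(B^\top B')$ and its norm $\|\cdot\|_F$. The operator norm of a linear map is $\|\cdot\|_{op}$.

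### B. Preliminaries

If $X$ is a centered Gaussian variable with variance at most $\sigma^2$, where $\sigma\ge0$, then
$$\mathbb P(|X|>u\sigma)\le e^{-u^2/2},\qquad u\ge0.\tag{3}$$
The second fact is also classical. We recall its proof for completeness.

**Lemma 1** (Gaussian sample covariance). *Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in a $d$-dimensional Euclidean space, and let $\mathcal M(v)=\frac1m\sum_i\langle g_i,v\rangle g_i$. For $\delta\in(0,1)$,*
$$\mathbb P\big(\|\mathcal M-\mathrm{Id}\|_{op}>\delta\big)\le2\cdot9^d\,e^{-m\delta^2/32}.$$

*Proof.* The unit sphere has a $\frac14$-net of at most $9^d$ points, and the norm of a symmetric operator is at most twice the largest absolute value of its quadratic form on this net [12, Lems. 5.2, 5.4]. At each point of the net, the form of $\mathcal M-\mathrm{Id}$ is distributed as $\chi_m^2/m-1$. We have $\mathbb P(|\chi^2_m/m-1|\ge s)\le2e^{-ms^2/8}$ for $s\in(0,1)$ [13, Ex. 2.11]. Take $s=\delta/2$ and a union bound. ∎

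## III. Analysing Thresholded Wirtinger Flow via a Single Isometry

### A. Algorithm: Initialization and Refinement

We recall the two stages of TWF from [1]. A thresholding rule is any family of functions $\mathcal T_\lambda$, $\lambda\ge0$, applied entrywise, such that
$$\mathcal T_\lambda(a)=0\ \text{ if }|a|\le\lambda,\qquad|\mathcal T_\lambda(a)-a|\le\lambda\ \text{ for all }a.\tag{4}$$
Hard and soft thresholding are examples. The rule and the choice of eigenvector below are understood to be measurable.

**Algorithm 1 (Spectral initialization, parameter $\alpha$).**

1. Compute $\phi=\big(\frac1m\sum_iy_i^2\big)^{1/4}$ and $Y=\frac1m\sum_iy_i\widetilde A_i$.
2. Set $\theta=\alpha\phi^2\sqrt{(\log n)/m}$ and $\widehat S=\{l\in[n]:Y_{ll}>\theta\}$.
3. Output $\hat x_0=\phi v$, where $v$ is a unit leading eigenvector of $[Y]_{\widehat S,\widehat S}$.

**Algorithm 2 (Thresholded gradient descent, parameters $\beta,\mu,T$).** Let $\eta=\mu/\phi^2$ and $r_i(z)=z^\top A_iz-y_i$. The gradient of the loss $f(z)=\frac1{4m}\sum_ir_i(z)^2$ and the threshold are
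$$\nabla f(z)=\frac1m\sum_{i=1}^mr_i(z)\widetilde A_iz,\qquad\tau(z)=\Big[\frac\beta{m^2}\sum_{i=1}^mr_i(z)^2\Big]^{1/2}\|z\|_2.$$
For $t=0,\dots,T-1$, set $\hat x_{t+1}=\Phi(\hat x_t)$, where
$$\Phi(z)=\mathcal T_{\eta\tau(z)}\big(z-\eta\nabla f(z)\big).$$

### B. Theory: Linear Convergence Guarantee

We may assume $\|x\|_2=1$. Indeed, dividing $x$ by $s>0$ and using the rule $a\mapsto\mathcal T_{s\lambda}(sa)/s$, which again satisfies (4), divides every iterate by $s$.

Put $S=\operatorname{supp}(x)$ and $\delta=1/40$. Throughout, we assume
$$\alpha\ge5,\qquad\beta\ge9\log n,\qquad0<\mu\le\tfrac14,\qquad m\ge C_0(\alpha^2k^2\log n+\beta k).\tag{5}$$
The absolute constant $C_0$ is chosen so large that, with $c=\delta^2/64$,
$$9^{k^2}\le e^{cm},\qquad4\alpha k\sqrt{\frac{\log n}m}\le\delta,\qquad\frac{2\beta k}m\le\delta^2.\tag{6}$$

#### 1) The good event

Let $V$ be the space of symmetric matrices supported on $S\times S$, so that $\dim V\le k^2$. The orthogonal projection of $A_i$ onto $V$ is $G_i=[\widetilde A_i]_{S,S}$. Hence $G_1,\dots,G_m$ are independent standard Gaussian vectors in $V$. Their sample covariance is
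$$\mathcal M(E)=\frac1m\sum_{i=1}^m\langle G_i,E\rangle G_i,\qquad E\in V.$$
For $z$ supported in $S$ and $E=zz^\top-xx^\top$, we have $y_i=\langle G_i,xx^\top\rangle$ and $r_i(z)=\langle G_i,E\rangle$. Therefore
$$\begin{aligned}\phi^4&=\langle\mathcal M(xx^\top),xx^\top\rangle,&\qquad[Y]_{S,S}&=\mathcal M(xx^\top),\\ \tau(z)^2&=\tfrac\beta m\langle\mathcal M(E),E\rangle\|z\|_2^2,&\nabla f(z)_S&=\mathcal M(E)z.\end{aligned}\tag{7}$$

Let $\mathcal E$ be the event that both of the following hold:
$$\|\mathcal M-\mathrm{Id}\|_{op}\le\delta,\tag{8}$$
$$|Y_{ll}-\phi^4x_l^2|\le\theta\quad\text{for all }l\in[n].\tag{9}$$
By (7) and (8), on $\mathcal E$ the number $\phi^4$ lies in $[1-\delta,1+\delta]$, and hence so do $\phi^2$ and $\phi$.

**Lemma 2** (The good event is likely). $\mathbb P(\mathcal E)\ge1-2e^{-cm}-n^{-8}$.

*Proof.* By Lemma 1 and (6), the bound (8) fails with probability at most $2e^{-cm}$.

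For (9), fix $l$ and put $w_i=a^{(i)}_{ll}-x_l^2y_i$. The variables $y_i$ and $a^{(i)}_{ll}$ are jointly Gaussian, with unit variances and covariance $x_l^2$. So the $w_i$ are i.i.d. $\mathcal N(0,1-x_l^4)$ and independent of $y$. Given $y$, the variable
$$Y_{ll}-\phi^4x_l^2=\frac1m\sum_{i=1}^my_iw_i$$
is thus a centered Gaussian with variance at most $\phi^4/m$. By (3) and a union bound over $l$, (9) fails with probability at most $n^{1-\alpha^2/2}\le n^{-8}$. ∎

#### 2) Spectral initialization

**Lemma 3** (Closeness of the starting point). *On $\mathcal E$ we have $\operatorname{supp}(\hat x_0)\subset\widehat S\subset S$ and $\operatorname{dist}(\hat x_0,x)\le\frac12$.*

*Proof.* **(The selected set)** By (9), $Y_{ll}\le\theta$ for $l\notin S$, so $\widehat S\subset S$. Also by (9), $\phi^4x_l^2\le2\theta$ for $l\notin\widehat S$. Using $\phi^2\ge\frac12$ and (6), we get
$$1-\|x_{\widehat S}\|_2^2\le2k\theta/\phi^4\le\delta.$$

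**(The eigenvector)** By (7) and (8), every unit vector $u$ supported in $S$ satisfies
$$\big|u^\top Yu-\langle u,x\rangle^2\big|=\big|\langle\mathcal M(xx^\top)-xx^\top,uu^\top\rangle\big|\le\delta.$$
Take $u=x_{\widehat S}/\|x_{\widehat S}\|_2$, for which $u^\top Yu\ge1-2\delta$. It follows that $[Y]_{\widehat S,\widehat S}$ has an eigenvalue of at least $1-2\delta$, and none below $-\delta$. Thus $v$ is supported in $\widehat S$ and maximizes the quadratic form of $Y$ among such unit vectors. Consequently
$$\langle v,x\rangle^2\ge v^\top Yv-\delta\ge u^\top Yu-\delta\ge1-3\delta.$$
Hence $\operatorname{dist}(v,x)^2=2-2|\langle v,x\rangle|\le6\delta$, and $\operatorname{dist}(\phi v,x)\le\delta+\sqrt{6\delta}<\frac12$. ∎

#### 3) Thresholded gradient descent

We study one update, first on $S$ and then off $S$.

**Lemma 4** (Contraction on the support). *On $\mathcal E$, every $z$ supported in $S$ with $\operatorname{dist}(z,x)\le\frac12$ satisfies*
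$$\operatorname{dist}(\Phi(z)_S,x)\le(1-\mu/4)\operatorname{dist}(z,x).$$

*Proof.* Replacing $x$ by $-x$ if necessary, assume that $h=z-x$ has norm $\operatorname{dist}(z,x)$. Then $\frac12\le\langle x,z\rangle\le\|z\|_2\le\frac32$. Put
$$E=zz^\top-xx^\top=hz^\top+xh^\top,\qquad H=\langle x,z\rangle I+zz^\top.$$
Both $Ez$ and $Hh$ equal $\|z\|_2^2z-\langle x,z\rangle x$, which proves (2). By (4) and (7),
$$\Phi(z)_S-x=(I-\eta H)h-\eta\big(\mathcal M(E)-E\big)z+e,\qquad\|e\|_2\le\eta\sqrt k\,\tau(z).$$

**(The main term)** The eigenvalues of $H$ are $\langle x,z\rangle$ and $\langle x,z\rangle+\|z\|_2^2$, and both lie in $[\frac12,\frac{15}4]$. Since $\eta\le\frac1{4(1-\delta)}\le\frac4{15}$, we have $\|I-\eta H\|_{op}\le1-\eta/2$.

**(The two perturbations)** By (6), (7) and (8), each of $\|(\mathcal M(E)-E)z\|_2$ and $\sqrt k\,\tau(z)$ is at most
$$\delta\|E\|_F\|z\|_2\le\delta(\|z\|_2+1)\|z\|_2\|h\|_2\le4\delta\|h\|_2.$$

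Adding the three bounds gives
$$\|\Phi(z)_S-x\|_2\le\Big(1-\frac\eta2+8\delta\eta\Big)\|h\|_2=\Big(1-\frac{3\eta}{10}\Big)\|h\|_2\le\Big(1-\frac\mu4\Big)\|h\|_2,$$
where the last step uses $\eta\ge\mu/(1+\delta)$. ∎

Let $\mathcal F$ be the $\sigma$-field generated by the entries $a^{(i)}_{jl}$ for which $j$ and $l$ are both in $S$ or both outside $S$. The remaining entries are independent of $\mathcal F$.

**Lemma 5** (No entry appears off the support). *If $z$ is $\mathcal F$-measurable and supported in $S$, then $\Phi(z)_S$ is $\mathcal F$-measurable and*
$$\mathbb P\big(\Phi(z)\ne\Phi(z)_S\mid\mathcal F\big)\le n^{-8}.$$

*Proof.* The first claim follows from (7), and the residuals $r_i(z)$ are likewise $\mathcal F$-measurable. For $j\notin S$,
$$\nabla_jf(z)=\frac1{2m}\sum_{i=1}^m\sum_{l\in S}r_i(z)\,z_l\,\big(a^{(i)}_{jl}+a^{(i)}_{lj}\big).$$
Given $\mathcal F$, this is a centered Gaussian with variance
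$$\frac{\|z\|_2^2}{2m^2}\sum_{i=1}^mr_i(z)^2=\frac{\tau(z)^2}{2\beta}.$$
By (3), $|\nabla_jf(z)|\le\tau(z)$ except with conditional probability $e^{-\beta}\le n^{-9}$. When this inequality holds, $z_j=0$ and (4) give $\Phi(z)_j=0$. Take a union bound over $j$. ∎

#### 4) The guarantee for TWF

**Theorem 1** (Linear convergence of TWF). *There are absolute constants $C_0,c>0$ with the following property. Fix a nonzero $k$-sparse $x$, a thresholding rule satisfying (4), parameters satisfying (5), and a number of iterations $T$. Then, with probability at least $1-(T+1)n^{-8}-2e^{-cm}$, for all $t=0,\dots,T$,*
$$\operatorname{supp}(\hat x_t)\subset\operatorname{supp}(x)\qquad\text{and}\qquad\operatorname{dist}(\hat x_t,x)\le\tfrac12(1-\mu/4)^t\|x\|_2.$$

*Proof.* The event $\mathcal E$ depends only on the $S\times S$ blocks and the diagonals of the $A_i$, so $\mathcal E\in\mathcal F$. On $\mathcal E$ we have $\widehat S\subset S$, so $\hat x_0$ is determined by these same entries.

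Condition on $\mathcal F$, suppose that $\mathcal E$ holds, and define
$$z_0=\hat x_0,\qquad z_{t+1}=\Phi(z_t)_S.$$
By Lemmas 3 and 4, $\operatorname{dist}(z_t,x)\le\frac12(1-\mu/4)^t$ for all $t$. By Lemma 5 and induction, every $z_t$ is determined by $\mathcal F$. The same lemma and a union bound show that
$$\Phi(z_t)=z_{t+1}\quad\text{for all }t<T,$$
except with conditional probability $Tn^{-8}$. In that case $\hat x_t=z_t$ for all $t\le T$. Lemma 2 completes the proof. ∎

**Remark 1** (Comparison with [1]). For $\alpha\asymp1$ and $\beta\asymp\log n$, the sample size condition in (5) is $m\gtrsim k^2\log n$. For $T\ge1$, the failure probability is at most $2Tn^{-8}+2e^{-cm}$. So Theorem 1 contains (1). It also gives the explicit step-size range $\mu\le\frac14$ and the factor $1-\mu/4$ in place of $1-\mu/16$.

**Remark 2** (The local sample size is not lost). In [1, Lem. 7], the contraction on the support is shown to need only $m\gtrsim k\log n$. Our argument also yields this, although Theorem 1 does not require it. The proof of Lemma 4, including the bound on $\phi$, uses only $2\beta k/m\le\delta^2$ and
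$$|\langle\mathcal M(E)-E,F\rangle|\le\delta\|E\|_F\|F\|_F\quad\text{for }E,F\in V\text{ of rank at most }2.\tag{10}$$
To bound $\|(\mathcal M(E)-E)z\|_2$ from (10), take $F=\frac12(uz^\top+zu^\top)$ with $u$ a unit vector supported in $S$.

By [8, Thm. 2.3], if $m\gtrsim k$, then with probability $1-O(e^{-\Omega(m)})$ every matrix $Z$ of rank at most $4$ supported on $S\times S$ satisfies
$$\Big|\frac1m\sum_{i=1}^m\langle A_i,Z\rangle^2-\|Z\|_F^2\Big|\le\delta\|Z\|_F^2.$$
Polarization turns this into (10). Hence the conclusion of Lemma 4 holds with that probability as soon as $m\gtrsim\beta k$.

## IV. Conclusion

The convergence theorem for TWF follows from one Gaussian sample covariance bound, two applications of the scalar Gaussian tail bound, and the identity (2). The proof is short because it lets the refinement stage use the $k^2\log n$ measurements that the initialization already requires. It does not reduce this quadratic dependence on $k$, which enters through the diagonal screening in Lemma 3.
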